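\documentclass[pra,aps,preprint,tightenlines,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}

\title{Counting the noise operators in the scattering of quantized light from a lossless dispersive dielectric of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the quantized electromagnetic field scatters without added noise from a three-dimensional body made of undamped oscillators. The body is homogeneous and bounded, and it may have any shape with finite surface area. Retardation is treated exactly. We prove that the \emph{in} and \emph{out} fields exist, and that the scattering channels are precisely the photons and the absolutely continuous part of the electrostatic spectrum of the body. If the body has no closed cavities, the number of noise operators required at almost every frequency $\omega$ equals the multiplicity of that spectrum at $1/[1-\epsilon(\omega)]$. Smooth bodies therefore need none. A rectangular plate of the same material needs infinitely many in the range $-3<\epsilon<-1/3$, although $\epsilon$ is real. The proof rests on a Hilbert--Schmidt bound for the coupling between surface modes and radiation that involves only the surface area.
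\end{abstract}

\maketitle

\section{Introduction}

Any quantum description of an optical element has to say whether the light that leaves it is determined by the light that enters. If it is, the outgoing annihilation operators of a passive element are unitary combinations of the incoming ones. If it is not, operators belonging to the material must be added, and their noise degrades squeezing and entanglement. The usual rule is that such operators are needed exactly when the permittivity has an imaginary part. Here we find the correct rule for a homogeneous body whose permittivity is dispersive but real. It depends on the shape of the body.

Glauber and Lewenstein treated lossless dielectrics without dispersion \cite{GL}. Matloob et al., and Gruner and Welsch, introduced noise operators for absorbing slabs \cite{slab}. Between these cases lies a medium of undamped oscillators \cite{model}, which has a Sellmeier dispersion law and stop bands where $\epsilon<0$. Hillery and Drummond solved the scattering problem for a uniform layer of this medium in one dimension \cite{HD}. They found a unitary input-output relation with no noise terms, even in the stop bands.

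Later work has dealt with finite bodies. Dorier et al.\ quantized a finite absorbing medium canonically \cite{Dorier}. Ciattoni obtained the input-output relation for an arbitrary lossy object \cite{Ciattoni}, and Kundu et al.\ gave a modal formulation \cite{Kundu}. In Ref.~\cite{Ciattoni} the noise terms carry a factor $\sqrt{{\rm Im}\,\epsilon}$ and are dropped in the lossless limit. This step is safe when the fields inside the body stay square integrable in the limit, but in a stop band they need not.

That difficulty is familiar classically. Dobrzynski and Maradudin found a continuum of electrostatic modes on a wedge \cite{DM}. Absorption that survives the lossless limit has been found in electrostatic studies of the cube and of joined semicircles \cite{cube}. Bonnet-Ben Dhia et al.\ constructed time-harmonic solutions that carry energy into a planar corner or a conical tip \cite{BBD}. Perfekt proved absolute continuity of the electrostatic spectrum for the infinite wedge and for planar corners \cite{Perfekt}, and essential spectra have been described for polyhedra and cusps \cite{poly,Jung}. Cassier, Hazard and Joly gave the spectral theory of the full time-dependent problem for a plane interface \cite{CHJ}. To our knowledge there has been no completeness theorem for a bounded body of general shape, and no necessary and sufficient condition for its scattering to be free of noise.

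In this paper we supply both, for every compact body of finite surface area (without closed cavities, for the necessity), and we count the noise operators when they are present. Section~\ref{model} sets up the model. Section~\ref{scat} derives the result from one inequality, which is proved in Sec.~\ref{body}. Section~\ref{ex} gives examples.

\section{Model}\label{model}

We use the three-dimensional form of the model in Refs.~\cite{model,HD}, with $\hbar=c=\epsilon_0=1$. The body is a compact set $V$ of positive volume, with indicator function $\chi$. We assume only that its surface area, in the sense of perimeter, is finite:
\begin{equation}
{\cal A}=\int|\nabla\chi|<\infty .
\end{equation}
It may have edges, cusps and any number of pieces.

The field is described by a transverse dual potential $\Lambda$, with displacement $D=\nabla\times\Lambda$. The polarization $p=\sum_{\nu=1}^Np_\nu$ vanishes outside $V$. The Lagrangian is
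\begin{equation}\label{lag}
\frac12\int d^3x\Big[\dot\Lambda^2-D^2+2p\cdot D+\sum_\nu\frac{\dot p_\nu^2-\Omega_\nu^2p_\nu^2}{g_\nu}\Big],
\end{equation}
where $0<\Omega_1<\dots<\Omega_N$ and $g_\nu>0$. We impose the stability condition $\sum_\nu g_\nu/\Omega_\nu^2<1$.

We write $P$ and $Q=1-P$ for the projections onto longitudinal and transverse fields, and $\kappa=\sqrt{-\nabla^2}$. Fields on $V$ are extended by zero. The Hilbert--Schmidt (HS) norm is $\|\cdot\|_{\rm HS}$, and $H^s$ denotes the Sobolev space on $\mathbb R^3$.

\subsection{Refractive index}

The equations of motion are
\begin{equation}\label{eom}
\ddot D=-\nabla\times\nabla\times(D-p),\qquad \ddot p_\nu+\Omega_\nu^2p_\nu=g_\nu\chi D .
\end{equation}
With $z=\omega^2$, the square of the refractive index is therefore
\begin{equation}
\epsilon=\Big[1-\sum_\nu\frac{g_\nu}{\Omega_\nu^2-z}\Big]^{-1}.
\end{equation}
Just below each $\Omega_\nu$ lies a stop band, across which $\epsilon$ increases from $-\infty$ to $0$. The quantity
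\begin{equation}
\lambda(\omega)=\frac1{1-\epsilon(\omega)}
\end{equation}
increases from $0$ to $1$ across each stop band, and lies outside $[0,1]$ in the transmission bands.

\subsection{Electrostatic modes}

A static polarization $p$ produces the field $-\Gamma p$ inside the body, where
\begin{equation}
\Gamma=\chi P\chi,\qquad 0\le\Gamma\le1 .
\end{equation}
Let $m(\lambda)\in\{0,1,\dots,\infty\}$ be the multiplicity of the absolutely continuous spectrum of $\Gamma$. It vanishes outside $[0,1]$, and it depends on the shape of the body but not on its size or material.

Put $\xi_\nu=p_\nu/\sqrt{g_\nu}$ and $B\xi=\sum_\nu\sqrt{g_\nu}\,\xi_\nu=p$. If the transverse electric field $E=D-Qp$ is neglected, the oscillators obey $\ddot\xi=-M\xi$, with
\begin{equation}
M=\Omega^2-B^\dagger QB,\qquad M_{\mu\nu}=\Omega_\nu^2\delta_{\mu\nu}-\sqrt{g_\mu g_\nu}\,(1-\Gamma).
\end{equation}
The stability condition makes $M$ strictly positive.

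If $\Gamma$ is replaced by a number $\lambda\in[0,1]$, this matrix has $N$ simple eigenvalues $z_j(\lambda)$. They are the solutions of $1/(1-\epsilon)=\lambda$, one in each stop band, and they have positive derivatives. Thus $M$ is unitarily equivalent to $\bigoplus_jz_j(\Gamma)$, and its absolutely continuous multiplicity at $\omega^2$ is $m(\lambda(\omega))$. We call the finitely many values $z_j(0)$, $z_j(\frac12)$ and $z_j(1)$ \emph{exceptional}. They correspond to $\epsilon=\infty$, $-1$ and $0$.

\subsection{Lagrangian quantization}

The map $\Lambda\mapsto\tilde\Lambda=\kappa^{-1}\nabla\times\Lambda$ is orthogonal on transverse fields. In the coordinates $(\tilde\Lambda,\xi)$ all masses are one, and the potential energy in Eq.~(\ref{lag}) is $\frac12\|q\|^2$, where
\begin{equation}
q=G(\tilde\Lambda,\xi)=(\kappa\tilde\Lambda-QB\xi,\;M^{1/2}\xi)=(E,\;M^{1/2}\xi).
\end{equation}
We call the two entries the photon and matter components. The exact equation of motion is $\ddot q=-Lq$, with
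\begin{equation}
L=GG^\dagger=\begin{pmatrix}\kappa^2+U&-K\\-K^\dagger&M\end{pmatrix},\qquad U=QBB^\dagger Q,\quad K=QBM^{1/2}.
\end{equation}
This is a bounded perturbation of $L_0=\kappa^2\oplus M$.

The closed operator $G$ is injective and has dense range, so its polar decomposition maps $G^\dagger G$ unitarily onto $L$. Canonical quantization therefore gives the interpolating field
\begin{equation}\label{interp}
\hat q(t)=2^{-1/2}L^{1/4}\big(e^{-it\sqrt L}\hat c+e^{it\sqrt L}\hat c^\dagger\big),
\end{equation}
where the operators $\hat c(f)=\langle f,\hat c\rangle$ satisfy $[\hat c(f),\hat c(f')^\dagger]=\langle f,f'\rangle$.

\section{Scattering Theory}\label{scat}

We shall prove the following. \emph{The in and out fields exist, and for almost every $\omega$ the photon operators satisfy}
\begin{equation}\label{io}
\hat a^{(out)}(\omega)=S(\omega)\hat a^{(in)}(\omega)+F(\omega)\hat b^{(in)}(\omega),\qquad SS^\dagger+FF^\dagger=1 .
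\end{equation}
\emph{Here $S(\omega)$ acts on direction and polarization, and $\hat b^{(in)}(\omega)$ is a list of $m(\lambda(\omega))$ independent bosonic matter operators. If the complement of $V$ is connected, then for almost every $\omega$}
\begin{equation}\label{main}
{\rm rank}\,\big[1-S(\omega)S(\omega)^\dagger\big]=m\Big(\frac1{1-\epsilon(\omega)}\Big).
\end{equation}
The rank is the least number of noise operators that can preserve the commutators. A set of frequencies of measure zero supports no wave packet, so the resonances need no separate treatment.

The geometry enters through the inequality
\begin{equation}\label{key}
\big\|\kappa^{-1}Q\,\Gamma(2\Gamma-1)\big\|_{\rm HS}^2\le C{\cal A},
\end{equation}
with a universal constant $C$, which we prove in Sec.~\ref{body}. Suppose that $\varphi$ is bounded and has compact support containing no exceptional value. Then $\varphi(M)$ equals $\Gamma(2\Gamma-1)$ times a bounded operator. Since $B\Gamma=\Gamma B$, Eq.~(\ref{key}) implies that
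\begin{equation}\label{key2}
\kappa^{-1}K\varphi(M)\ \text{is HS}.
\end{equation}

\subsection{Coupling in a frequency band}

Let $J\subset(0,\infty)$ be a compact interval without exceptional values, and let $1_J$ be its indicator function. We first show that
\begin{equation}\label{tc}
1_J(L_0)\,(L-L_0)\,1_J(L)\ \text{is of trace class}.
\end{equation}
Two standard facts will be used \cite{RS}. The operator $f(\kappa)\chi$ is HS if $f(|k|)\in L^2(\mathbb R^3)$, and it is of trace class if $f$ is bounded and compactly supported. The second fact deals with the photon row of (\ref{tc}).

Let $X$ and $Y$ be the photon and matter rows of $1_J(L)$, and put $L_J=L1_J(L)$. Then
\begin{equation}\label{rows}
(\kappa^2+U)X-KY=XL_J,\qquad MY-YL_J=K^\dagger X .
\end{equation}
Let $\Pi$ project onto $\kappa>k_0$, where $k_0^2>\|U\|+\|L_J\|$. Write $X_1=\Pi X$ and $X_0=X-X_1$. The operator $\chi X_0$ is of trace class, and
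\begin{equation}\label{X1}
X_1=\Pi\kappa^{-2}(KY-UX_0)+\Pi\kappa^{-2}(X_1L_J-UX_1).
\end{equation}
The first term is HS. The second, as a function of $X_1$, is a strict contraction in both the operator norm and the HS norm. Hence $X_1$ is HS, and so are $UX$ and $K^\dagger X$.

The second of Eqs.~(\ref{rows}) now gives $\|e^{isM}Y-Ye^{isL_J}\|_{\rm HS}\le|s|\,\|K^\dagger X\|_{\rm HS}$. By Fourier transformation, $\varphi(M)Y-Y\varphi(L_J)$ is HS for every smooth $\varphi$ of compact support. Choose $\varphi=1$ on $J$, with no exceptional value in its support. Then $Y-\varphi(M)Y$ is HS, so (\ref{key2}) shows that $\Pi\kappa^{-1}KY$ is HS. Multiplying Eq.~(\ref{X1}) by $\kappa$, we find that $\kappa X_1$ is HS.

Apart from its sign, the matter row of (\ref{tc}) is
\begin{equation}
1_J(M)K^\dagger X=\big[\kappa^{-1}K1_J(M)\big]^\dagger\kappa X_1+1_J(M)K^\dagger X_0 .
\end{equation}
The first term is a product of two HS operators and the second is of trace class. This proves (\ref{tc}).

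\subsection{\emph{In} and \emph{out} fields}

Put $R=(L+1)^{-1}$ and $R_0=(L_0+1)^{-1}$. Each nonzero block of $R_0(L-L_0)R_0$ contains the compact factor $(\kappa^2+1)^{-1}\chi$ or its adjoint. Since
\begin{equation}
R-R_0=-[1-R(L-L_0)]\,R_0(L-L_0)R_0 ,
\end{equation}
the difference $\varphi(L)-\varphi(L_0)$ is compact for every continuous $\varphi$ that vanishes at infinity.

Pearson's theorem states that if ${\cal J}$ is bounded and $L{\cal J}-{\cal J}L_0$ is of trace class, then $e^{isL}{\cal J}e^{-isL_0}$ has strong limits as $s\to\pm\infty$ on the absolutely continuous subspace of $L_0$. By the invariance principle, the same limits are obtained with $\sqrt L$ and $\sqrt{L_0}$ in the exponents \cite{RS}.

Take ${\cal J}=\varphi(L)\varphi(L_0)$, with $\varphi$ real, smooth and supported in $J$. By (\ref{tc}) the theorem applies, and it also applies to ${\cal J}^\dagger$ with $L$ and $L_0$ exchanged. Both ${\cal J}-\varphi(L_0)^2$ and ${\cal J}^\dagger-\varphi(L)^2$ are compact, and compact operators do not contribute to the limits. The intervals $J$ cover all but finitely many points of the spectrum. Therefore the wave operators
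\begin{equation}
W_\pm=\lim_{s\to\pm\infty}e^{isL}e^{-isL_0}=\lim_{t\to\pm\infty}e^{it\sqrt L}e^{-it\sqrt{L_0}}
\end{equation}
exist, and map the absolutely continuous subspace of $L_0$ unitarily \emph{onto} that of $L$.

To pass to fields, let $f$ be an absolutely continuous vector of $L_0$ with compact spectral support in $(0,\infty)$, and put $f_t=e^{-it\sqrt{L_0}}f$. The free annihilation operator of this wave packet, formed from the interpolating field, is
\begin{equation}\label{LSZ}
2^{-1/2}\big[\langle L_0^{-1/4}f_t,\hat q(t)\rangle+i\langle L_0^{-3/4}f_t,\partial_t\hat q(t)\rangle\big].
\end{equation}
For $0<\beta<1$ the vectors $L_0^{-\beta}f_t$ tend weakly to zero, while $LL_0^{-\beta}f_t$ stays bounded. Compactness of $\varphi(L)-\varphi(L_0)$ then gives $L^\beta L_0^{-\beta}f_t-f_t\to0$. Inserting Eq.~(\ref{interp}), we see that (\ref{LSZ}) converges on states of finite particle number to $\hat c(W_\pm f)$ as $t\to\pm\infty$. These limits are the out and in operators. We call them $\hat a$ for photon packets and $\hat b$ for matter packets.

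The out operators are obtained from the in operators by $W_+^\dagger W_-$, which is unitary and commutes with $L_0$. At almost every frequency it is therefore a unitary operator on the photon channels together with $m(\lambda(\omega))$ matter channels. Its photon row is Eq.~(\ref{io}).

\subsection{Number of noise operators}

Assume now that the complement of $V$ is connected. Equation (\ref{main}) will follow if $F(\omega)$ is injective almost everywhere, that is, if no incoming matter wave can avoid radiating.

Suppose the contrary. Then there is a nonzero absolutely continuous matter vector $f$ with $Ff=0$. We may take its spectral density to be bounded and supported in one of the intervals $J$. Write
\begin{equation}
e^{-isL}W_-f=\big(E(s),M^{1/2}\xi(s)\big).
\end{equation}
Neither $f$ nor $W_+^\dagger W_-f$ has a photon component, so $\|E(s)\|\to0$ as $s\to\pm\infty$. With $p=B\xi$ and $D=E+Qp$, the evolution equations are
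\begin{equation}\label{seq}
(i\partial_s-\kappa^2)E=-Q\,i\partial_sp,\qquad(\Omega_\nu^2-i\partial_s)\xi_\nu=\sqrt{g_\nu}\,\chi D .
\end{equation}

Because the spectral density is bounded, $\int|\langle\phi,e^{-isL}W_-f\rangle|^2ds\le C\|\phi\|^2$ for all $\phi$. The inclusion of $L^2(V)$ in $H^{-2}$ is HS, so $\xi(s)$ is square integrable with values in $H^{-2}$. Hence
\begin{equation}
\xi(s)=\int_Je^{-isz}\xi_z\,dz,\qquad p(s)=\int_Je^{-isz}p_z\,dz ,
\end{equation}
where $\xi_z$ and $p_z$ are supported in $V$ and belong to $L^2(J;H^{-2})$.

Multiply the first of Eqs.~(\ref{seq}) by $e^{is\kappa^2-\eta|s|}$, pair it with a test function of compact support in $k$, and integrate over $s$. As $\eta\to0^+$ the left side vanishes, since $E(\pm\infty)=0$. The right side contains the Poisson kernel in $z-k^2$. We conclude that, for almost every $z$, the spatial Fourier transform of $p_z$ obeys
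\begin{equation}\label{shell}
Q(k)\tilde p_z(k)=0\qquad\text{for }k^2=z .
\end{equation}

The field radiated by $p_z$ is
\begin{equation}
e_z=(z+\nabla\nabla\cdot)\Big(\frac{e^{i\sqrt z|x|}}{4\pi|x|}*p_z\Big),\qquad\nabla\times\nabla\times e_z=z(e_z+p_z).
\end{equation}
By Eq.~(\ref{shell}) its far field is zero. Rellich's lemma \cite{CK} and analyticity then show that $e_z$ vanishes on the whole connected complement of $V$. We may thus cut off the kernel at large distance, which gives $\|e_z\|_{H^{-4}}\le C\|p_z\|_{H^{-2}}$.

By the Riemann--Lebesgue lemma, $e(s)=\int_Je^{-isz}e_z\,dz$ tends to zero in $H^{-4}$. Its transverse part solves the same equation as $E$. The difference $E-Qe$ is a free solution, whose $H^{-4}$ norm is constant and tends to zero, so $E=Qe$. Since $P(e+p)=0$, we have $D=e+p$. This is supported in $V$, so $\chi D=D$.

The boundary has now disappeared from Eqs.~(\ref{seq}). The second of them gives $e_z+p_z=\epsilon e_z$, and hence
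\begin{equation}
\nabla\times\nabla\times e_z=z\epsilon\,e_z\quad\text{on all of }\mathbb R^3 ,
\end{equation}
with $z\epsilon$ finite and nonzero. Fourier transformation shows that the only solution of compact support is $e_z=0$. Then $D$, $\xi$ and $E$ all vanish, contradicting $f\ne0$. This proves Eq.~(\ref{main}).

\section{Dielectric body of arbitrary shape}\label{body}

It remains to prove Eq.~(\ref{key}). We have
\begin{equation}
\Gamma(2\Gamma-1)=\chi T,\qquad T=P(2\chi-1)P\chi .
\end{equation}
For a half-space, $T$ annihilates transverse fields. We shall bound its action on a localized wave packet by the departure of the body from a half-space, and then sum over positions and scales.

For smooth bodies, HS polynomials in the volume integral operator were constructed by Zhou \cite{Zhou}. Summing squared deviations from flatness over scales goes back to Dorronsoro and Jones \cite{beta}. Our measure of flatness, and the heat-flow argument that controls it, are adapted from work on Gaussian isoperimetry \cite{BL,Eldan}. Symbols introduced in this section are local to it, and all constants are independent of $V$. The ball of radius $\sigma$ about the origin is ${\cal B}_\sigma$.

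\subsection{Approximation by half-spaces}

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^3$ and $\Phi$ the normal distribution function. For a point $x$ and a scale $r>0$, define
\begin{equation}
u(x,r)=\int\chi(x+r\zeta)\,d\gamma(\zeta),\qquad a=\Phi^{-1}(u),\qquad n=\frac{\nabla u}{|\nabla u|},
\end{equation}
with a fixed choice of $n$ where $\nabla u=0$. The half-space \emph{fitted at} $(x,r)$ consists of the points $x+r\zeta$ with $a+n\cdot\zeta>0$. Its indicator $h$ has Gaussian mean $u$ and first moment $\Phi'(a)n$, whereas $\chi$ has mean $u$ and first moment $r\nabla u$. Therefore
\begin{equation}\label{delta}
\delta(x,r):=\int|\chi-h|\,|a+n\cdot\zeta|\,d\gamma=\int(h-\chi)(a+n\cdot\zeta)\,d\gamma=\Phi'(a)-r|\nabla u| .
\end{equation}

Put $\Theta(r)=\int\Phi'(a)\,d^3x$. As a function of $u$, $\Phi'(a)$ has second derivative $-1/\Phi'(a)$. Also $\partial_ru=r\nabla^2u$, and $u$ has Gaussian decay in $x$. Integration by parts gives
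\begin{equation}
\Theta'(r)=\int\frac{r|\nabla u|^2}{\Phi'(a)}\,d^3x\le\int|\nabla u|\,d^3x,
\qquad-\frac d{dr}\frac\Theta r\ge\frac1{r^2}\int\delta\,d^3x .
\end{equation}
The Gaussian isoperimetric inequality \cite{BL} states that the Gaussian surface area of a set of Gaussian measure $\Phi(a)$ is at least $\Phi'(a)$. Applying it to $(V-x)/r$ and integrating over $x$ gives $\Theta(r)\le r{\cal A}$. Hence
\begin{equation}\label{carleson}
\tn{\sqrt\delta}^2\le{\cal A},\qquad\text{where}\quad\tn f^2=\int_0^\infty\frac{dr}{r^2}\int d^3x\,|f(x,r)|^2 .
\end{equation}
Note that replacing $f(x,r)$ by $f(x,\sigma r)$ multiplies $\tn f$ by $\sqrt\sigma$.

For any fixed polynomial $\pi(\zeta)$ we have
\begin{equation}\label{mom}
\int|\chi-h|\,|\pi|\,d\gamma\le C_\pi\sqrt\delta .
\end{equation}
Indeed, the region $|a+n\cdot\zeta|\ge\sqrt\delta\,|\pi|$ contributes at most $\sqrt\delta$. In the shell $j-1\le|\zeta|<j$, the remaining region lies in a slab of width $Cj^{\deg\pi}\sqrt\delta$, and the Gaussian weight makes the sum over $j$ converge.

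Each scaled derivative $r^j\partial^ju$ is the Gaussian average of $\chi$ times a polynomial. By Eq.~(\ref{mom}) it differs by $O(\sqrt\delta)$ from its value for the fitted half-space. Fix a unit vector $\tau$ and put $f=r\partial_\tau u$. Then $f=\Phi'(a)\,n\cdot\tau+O(\delta)$, and $(1+a^2)\delta\le C\sqrt\delta$ because $\delta\le\Phi'(a)$. Differentiating the half-space profile $\Phi(a+n\cdot\zeta)$, and using $r\partial_rf=f+r^2\nabla^2f$, we obtain
\begin{align}
r\nabla f&=-afn+O(\sqrt\delta),\nonumber\\
r^2\nabla^2f&=(a^2-1)f+O(\sqrt\delta),\label{ode}\\
r\partial_rf&=a^2f+O(\sqrt\delta).\nonumber
\end{align}

\subsection{Thin layers}

Now let $h$ be the indicator of any one half-space, with normal $n$, and put $e=\chi-h$. A flat layer has the depolarization tensor $nn^T$, so we compare $P$ with this tensor and write $P_n=P-nn^T$. Define $w(y)=\exp(-\sqrt{1+y^2})$ and
\begin{equation}
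Y(x,\rho)^2=\int_0^1\frac{dr}{r^{3/2}}\int d^3y\,w(y)^2\,\delta(x+\rho y,\rho r),\qquad Z=\int|e|\,w\,d^3y+Y(0,1).
\end{equation}
Equation (\ref{carleson}) and the scaling property give
\begin{equation}\label{Y}
\tn Y^2\le C{\cal A}\int_0^1r^{-1/2}dr\le C{\cal A}.
\end{equation}

Let $v$ be a vector field supported in ${\cal B}_1$. Suppose that $v$ and its first derivatives perpendicular to $n$ are bounded by one and have Lipschitz constant at most one. We shall show that
\begin{equation}\label{layer}
\|P_n(ev)\|\le CZ .
\end{equation}

Take $\tau\perp n$ and $f=r\partial_\tau u$. For $r\le1$ set
\begin{equation}
I_0=\int w^2f^2,\quad I_1=r^2\!\int w^2|\nabla f|^2,\quad I_2=\int w^2a^2f^2,\quad I_3=\int w^2\delta ,
\end{equation}
where the integrals are over $y$, and $f$, $a$, $\delta$ are evaluated at $(y,r)$. We square the first of Eqs.~(\ref{ode}), multiply the other two by $f$, and integrate against $w^2$. An integration by parts in the second, with $|\nabla w|\le w$, gives
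\begin{align}
I_1&\le2I_2+CI_3,\nonumber\\
I_0&\le I_2+I_1+2\sqrt{I_0I_1}+C\sqrt{I_0I_3},\\
I_2&\le\tfrac12rI_0'+C\sqrt{I_0I_3}.\nonumber
\end{align}
The first two imply $I_0+I_1\le C(I_2+I_3)$. With the third, this becomes $I_0+I_1\le C_1rI_0'+CI_3$. Multiply by $r^{-1-\eta}$, where $\eta=\min(\frac12,1/C_1)$, and integrate by parts from a lower limit that is then sent to zero. The lower boundary term has the favorable sign and the integral of $I_0$ is absorbed, leaving
\begin{equation}\label{I1}
\int_0^1I_1\frac{dr}{r^{1+\eta}}\le C_1I_0(1)+CY(0,1)^2\le CZ^2 .
\end{equation}
For the last step, $\partial_\tau h=0$ shows that $f(\cdot,1)$ is the convolution of $e$ with a derivative of the Gaussian. Since $w(y)\le w(y')\exp|y-y'|$, it follows that $\sqrt{I_0(1)}\le C\int|e|w$.

The heat equation gives $\partial_\tau e=\partial_\tau\chi=f(\cdot,1)-\int_0^1\nabla^2f\,dr$. Pairing this with $w\phi$, for a test function $\phi$, and using Eq.~(\ref{I1}) with the Schwarz inequality, we find
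\begin{equation}\label{tang}
\|w\,\partial_\tau e\|_{H^{-1}}\le\sqrt{I_0(1)}+C\int_0^1\sqrt{I_1}\,\frac{dr}r\le CZ .
\end{equation}
Multiplication by a bounded Lipschitz function, such as $\partial_\tau w/w$, is bounded on $H^{-1}$. The tangential gradient of $we$ therefore obeys $\|\nabla_\parallel(we)\|_{H^{-1}}\le CZ+C\|we\|_{H^{-1}}$. On the other hand, splitting Fourier space at $|k_\parallel|=k_1$ gives
\begin{equation}
\|we\|_{H^{-1}}\le k_1^{-1}\|\nabla_\parallel(we)\|_{H^{-1}}+Ck_1\|we\|_{L^1}.
\end{equation}
A large fixed $k_1$ yields $\|we\|_{H^{-1}}\le CZ$.

Now $\partial_\tau(ev)=(v/w)\,w\partial_\tau e+(\partial_\tau v/w)\,we$, so $\|\nabla_\parallel(ev)\|_{H^{-1}}\le CZ$. The symbol $kk^T/k^2-nn^T$ of $P_n$ has norm $|k_\parallel|/|k|$. Treating $|k|\le1$ and $|k|>1$ separately, we get
\begin{equation}
\|P_n(ev)\|\le C\|ev\|_{L^1}+C\|\nabla_\parallel(ev)\|_{H^{-1}}\le CZ,
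\end{equation}
which is Eq.~(\ref{layer}).

\subsection{Change of scale}

Electrostatic fields have long tails, so we need to know how well the half-space fitted at $(x,\rho)$ describes the body on larger scales. Choose coordinates in which $x=0$ and $\rho=1$. Then $h$ is the indicator of $\ell(y)=a+n\cdot y>0$. Suppose that $|a|\le2$, and for $\sigma\ge1$ define
\begin{equation}
X_\sigma(x,\rho)=\sigma^{-4}\int_{{\cal B}_\sigma}|e|\,|\ell|\,d^3y .
\end{equation}
We set $X_\sigma=0$ when $|a|>2$. Separating off the slab $|\ell|<\sigma\sqrt{X_\sigma}$ shows that, for $|a|\le2$,
\begin{equation}\label{vol}
\sigma^{-3}\int_{{\cal B}_\sigma}|e|\,d^3y\le C\sqrt{X_\sigma}.
\end{equation}

Let $\sigma\ge4$ and $R\ge2$. Let $h'$ be fitted at $(0,R\sigma)$, let $\ell'$ be the signed distance from its boundary, and put $\delta'=\delta(0,R\sigma)$. Denote by $\mu\sigma^3$ the volume of the part of ${\cal B}_\sigma$ where $h\ne h'$. By Eqs.~(\ref{mom}) and (\ref{vol}),
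\begin{equation}
\mu\le C\sqrt{X_\sigma}+CR^3\sqrt{\delta'} .
\end{equation}

From each point $y$ of the disk $\{\ell=0\}\cap{\cal B}_{3\sigma/4}$, a normal segment of length $\min(|\ell'(y)|,\sigma/4)$ runs through the set $h\ne h'$. If $\mu$ is smaller than a universal constant, the affine function $\ell'$ is thus $O(\mu\sigma)$ on the disk. Both gradients have unit length, so $\ell'=\pm\ell+O(\mu\sigma)$ on ${\cal B}_\sigma$, and the smallness of $\mu$ excludes the minus sign. Hence $|\ell-\ell'|\le C\mu R\sigma$ on ${\cal B}_{R\sigma}$. We now integrate
\begin{equation}
|\chi-h|\,|\ell|\le|\chi-h'|\,(|\ell'|+|\ell-\ell'|)+|h-h'|\,|\ell| ,
\end{equation}
noting that $|\ell|\le|\ell-\ell'|$ where $h\ne h'$. The result is $X_{R\sigma}\le C(\delta'+\mu\sqrt{\delta'}+\mu^2)$. This also holds when $\mu$ is not small, because $X_{R\sigma}$ is bounded. Consequently
\begin{equation}
\sqrt{X_{R\sigma}}\le C_0\sqrt{X_\sigma}+C_0R^3\sqrt{\delta(x,R\sigma\rho)},
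\end{equation}
with $C_0\ge1$ independent of $R$.

Fix $R=4C_0^2$ and put $t_\sigma=\sigma^{-1/2}\tn{\sqrt{X_\sigma}}$. Equation (\ref{carleson}) gives $t_{R\sigma}\le\frac12t_\sigma+C\sqrt{\cal A}$. For $\sigma\le4R$ we have $X_\sigma\le C\delta(x,\rho)$ directly from Eq.~(\ref{delta}). By induction,
\begin{equation}\label{chain}
\tn{\sqrt{X_\sigma}}\le C\sqrt{\sigma{\cal A}}\qquad(\sigma\ge1).
\end{equation}

\subsection{Sum over wave packets}

Let $\phi\ne0$ be a smooth radial function supported in ${\cal B}_1$, and let $\psi^{(j)}$ be the curl of $\phi$ times the $j$th coordinate vector. Put $\psi_{x,\rho}(y)=\rho^{-3/2}\psi((y-x)/\rho)$. In Fourier space $\sum_j\tilde\psi^{(j)}\tilde\psi^{(j)\dagger}=k^2|\tilde\phi|^2Q(k)$, so
\begin{equation}
\sum_j\int\frac{d\rho}{\rho^2}\int d^3x\,|\psi^{(j)}_{x,\rho}\rangle\langle\psi^{(j)}_{x,\rho}|=C_\phi\,Q\kappa^{-2},\qquad 0<C_\phi<\infty .
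\end{equation}
It is therefore enough to prove that $\tn{\,\|T\psi_{x,\rho}\|\,}\le C\sqrt{\cal A}$ for each $\psi=\psi^{(j)}$.

Again take $x=0$ and $\rho=1$, with $h$ fitted there. If $|a|>2$, then $|\ell|\ge1$ on the support of $\psi$ and $P(h\psi)=0$. In this case $\|T\psi\|\le\|e\psi\|\le C\sqrt\delta$.

If $|a|\le2$, consider $H=P(h\psi)$. This is the gradient of the potential of a smooth surface source $n\cdot\psi$ on the plane $\ell=0$. The total source is zero because $\nabla\cdot\psi=0$. Thus $H$ is smooth up to the plane from either side, with $|\nabla^jH|\le C_j(1+|y|)^{-3-j}$.

The potential is even in $\ell$. The tangential part $H_\parallel$ and its tangential derivatives are therefore continuous across the plane, while $n\cdot H\to\pm\frac12n\cdot\psi$ as $\ell\to0^\pm$. It follows that $(2h-1)H$ has zero divergence, and that
\begin{equation}
b:=2n\cdot H-(2h-1)\,n\cdot\psi\qquad\text{satisfies}\qquad|b|\le C|\ell|\,(1+|y|)^{-4}.
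\end{equation}
Using $\chi=h+e$ and $(2\chi-1)e=-(2h-1)e$, we obtain the identity
\begin{equation}
(2\chi-1)P\chi\psi=(2h-1)H+2eH_\parallel+eb\,n+(2\chi-1)P_n(e\psi).
\end{equation}
Applying $P$ removes the first term, and $P(eH_\parallel)=P_n(eH_\parallel)$. Hence
\begin{equation}
\|T\psi\|\le2\|P_n(eH_\parallel)\|+\|P_n(e\psi)\|+\|eb\| .
\end{equation}

Split $H_\parallel$ by a smooth dyadic partition of unity into pieces supported in ${\cal B}_\sigma$, where $\sigma=1,2,4,\dots$. After dilation to the unit ball, each piece is $C\sigma^{-3}$ times a field of the kind allowed in Eq.~(\ref{layer}). It contributes at most $C\sigma^{-3/2}Z_\sigma$, where $Z_\sigma$ is the value of $Z$ for the dilated body. By Eq.~(\ref{vol}),
\begin{equation}
Z_\sigma\le C\sum_{j\ge1}j^3\exp(-j)\sqrt{X_{j\sigma}}+Y(x,\sigma\rho).
\end{equation}
Similarly $\|P_n(e\psi)\|\le CZ_1$. The bound on $b$, with $|\ell|\le3\sigma$ on ${\cal B}_\sigma$, gives $\|eb\|^2\le C\sum_\sigma\sigma^{-3}X_\sigma$. Setting $Z_\sigma=0$ for $|a|>2$, we have in all cases
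\begin{equation}
\|T\psi_{x,\rho}\|\le C\sqrt\delta+C\sum_{\sigma=1,2,4,\dots}\sigma^{-3/2}\big(Z_\sigma+\sqrt{X_\sigma}\big).
\end{equation}
By Eqs.~(\ref{Y}) and (\ref{chain}), the norm $\tn{\cdot}$ of the expression in parentheses is at most $C\sqrt{\sigma{\cal A}}$. The remaining dyadic series $\sum_\sigma\sigma^{-1}$ converges. This proves Eq.~(\ref{key}), and with it Eqs.~(\ref{io}) and (\ref{main}).

\section{Examples}\label{ex}

\subsection{Smooth bodies}

In a transmission band $m=0$, so no noise is added there by a body of any shape. For a Lipschitz body, $\Gamma$ is unitarily equivalent, apart from the eigenvalues $0$ and $1$, to $\frac12$ minus the Neumann--Poincar\'e operator of the surface \cite{KPS,Jung}. That operator is compact when the surface is of class $C^1$ \cite{FJR}. The spectrum of $\Gamma$ is then countable, so $m=0$ and $S$ is unitary in the stop bands as well.

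This is the three-dimensional counterpart of the result of Hillery and Drummond. In their geometry the polarization is transverse, and the analogue of $\Gamma$ is zero.

\subsection{Bodies with an edge}

Suppose that near some point the body coincides with the wedge $|\theta|\le\alpha/2$ in cylindrical coordinates $(r,\theta,x_3)$, where $0<\alpha<2\pi$ and $\alpha\ne\pi$. For the infinite wedge, $\nabla\cdot[(\chi-\lambda)\nabla\Psi]=0$ has the known solutions $\Psi=r^{i\tau}f_\tau(\theta)$, $\tau>0$ \cite{DM}. Here $f_\tau$ is a multiple of $\cosh\tau\theta$ inside and of $\cosh\tau(\pi-\theta)$ outside, or the same with $\sinh$. Matching at the faces gives the two branches
\begin{equation}
\lambda_\pm(\tau)=\frac12\pm\frac{\sinh[(\pi-\alpha)\tau]}{2\sinh\pi\tau}.
\end{equation}
Their derivatives do not vanish, and together they cover $0<|\lambda-\frac12|<|\pi-\alpha|/2\pi$.

We transfer these modes to the finite body by Cook's method \cite{RS}. Choose one branch and a smooth $d(\tau)$ of compact support in $(0,\infty)$, and put
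\begin{equation}
\Psi_s=\int d(\tau)\,e^{-is\lambda(\tau)}r^{i\tau}f_\tau(\theta)\,d\tau .
\end{equation}
Let $|s|\to\infty$ in the direction in which $s\lambda'<0$. The functions $\Psi_s$ and $\partial_s\Psi_s$ are uniformly bounded. For some $c_0>0$, integration by parts in $\tau$ shows that they, and $r$ times their gradients, fall faster than any power of $|s|+|\ln r|$ in the region $\ln r\ge-c_0|s|$. The packet thus shrinks onto the edge.

Set $\Xi_s=\nabla[\eta(x_3)\zeta(r)\Psi_s]$, where $\eta$ and $\zeta$ are smooth, $\zeta=1$ near zero, and $\eta\zeta$ is supported where the body agrees with the wedge. The planar field $j_s=(\chi-i\partial_s)\nabla\Psi_s$, formed with the wedge's $\chi$, is square integrable and divergence free for $r>0$. It is therefore divergence free in the whole plane, since a point has zero capacity. Now
\begin{equation}
(P\chi P-i\partial_s)\Xi_s=P(\eta\zeta j_s)+P\big[(\chi\Psi_s-i\partial_s\Psi_s)\nabla(\eta\zeta)\big].
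\end{equation}
The first term is the Coulomb field of the source $\eta\nabla\zeta\cdot j_s$, which has fixed compact support away from the edge. In the second, the region $\ln r<-c_0|s|$ has exponentially small volume. Both terms therefore decay in norm faster than any power of $|s|$, and $e^{isP\chi P}\Xi_s$ converges.

By Plancherel's theorem in $\ln r$, the limit has squared norm
\begin{equation}
2\pi\int|\eta|^2dx_3\int d\tau\,|d(\tau)|^2\int d\theta\,\big(\tau^2f_\tau^2+f_\tau'^{\,2}\big),
\end{equation}
and inner products factorize in the same way. Multiplying $d$ by $e^{-is'\lambda}$ only shifts $s$, so the limit intertwines multiplication by $\lambda(\tau)$ with $P\chi P$. Each member of an infinite orthogonal family of functions $\eta$ thus gives an orthogonal copy of the branch. Since $P\chi P$ and $\Gamma$ are unitarily equivalent apart from their kernels, $m(\lambda)=\infty$ on the range of the branches.

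For such a body without closed cavities, Eq.~(\ref{main}) shows that infinitely many noise operators are required at almost every frequency with
\begin{equation}
\Big|\frac{1+\epsilon}{1-\epsilon}\Big|<\frac{|\pi-\alpha|}\pi .
\end{equation}
For a cube or a rectangular plate of any size, this is the range $-3<\epsilon<-1/3$. It occurs in every stop band.

\subsection{Photodetection}

Suppose that no light is incident, and that the matter channels have thermal occupation $\bar n(\omega)$. By Eq.~(\ref{io}), the mean number of photons counted in a normalized outgoing wave packet $f$ is
\begin{equation}
\int d\omega\,\bar n(\omega)\,\big\langle f(\omega),[1-S(\omega)S(\omega)^\dagger]f(\omega)\big\rangle .
\end{equation}
This is Kirchhoff's law. For a smooth body it gives zero. For a rectangular plate it is positive for infinitely many orthogonal angular modes in the range just found, although the material has no damping.

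\section{Conclusion}

We have constructed a complete scattering theory for the quantized field and a homogeneous body of undamped oscillators, assuming only that the body is compact and has finite surface area. The photons scatter unitarily among themselves if the electrostatic operator $\Gamma$ has no absolutely continuous spectrum. For a body without closed cavities this condition is also necessary, and the multiplicity of that spectrum is exactly the number of noise operators. Retardation affects how strongly these operators enter, but not how many there are.

The result concerns the local continuum model. Rounding the edges makes the electrostatic spectrum countable and restores unitarity. We expect the noise of the sharp body to describe a slightly rounded one for times shorter than those on which energy returns from the edges, but we have not proved this. Bodies made of several materials, and graded or anisotropic media, lie outside the present argument.

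\begin{thebibliography}{99}
\bibitem{GL} R. J. Glauber and M. Lewenstein, Phys. Rev. A \textbf{43}, 467 (1991).
\bibitem{slab} R. Matloob, R. Loudon, S. M. Barnett, and J. Jeffers, Phys. Rev. A \textbf{52}, 4823 (1995); T. Gruner and D.-G. Welsch, Phys. Rev. A \textbf{54}, 1661 (1996).
\bibitem{model} J. J. Hopfield, Phys. Rev. \textbf{112}, 1555 (1958); P. D. Drummond and M. Hillery, Phys. Rev. A \textbf{59}, 691 (1999).
\bibitem{HD} M. Hillery and P. D. Drummond, Phys. Rev. A \textbf{64}, 013815 (2001), arXiv:quant-ph/0007084.
\bibitem{Dorier} V. Dorier, J. Lampart, S. Gu\'erin, and H. R. Jauslin, Phys. Rev. A \textbf{100}, 042111 (2019).
\bibitem{Ciattoni} A. Ciattoni, arXiv:2411.18543 and arXiv:2607.00653.
\bibitem{Kundu} A. Kundu, I. Agarwal, A. S. Mansukhani, and J. D. Hood, arXiv:2610.04043.
\bibitem{DM} L. Dobrzynski and A. A. Maradudin, Phys. Rev. B \textbf{6}, 3810 (1972).
\bibitem{cube} J. Helsing and K.-M. Perfekt, arXiv:1203.5997; N. Mohammadi Estakhri and A. Al\`u, arXiv:1211.3797.
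\bibitem{BBD} A.-S. Bonnet-Ben Dhia, C. Carvalho, L. Chesnel, and P. Ciarlet, arXiv:1511.01932; A.-S. Bonnet-Ben Dhia, L. Chesnel, and M. Rihani, arXiv:2010.08472 and arXiv:2305.01982.
\bibitem{Perfekt} K.-M. Perfekt, Arch. Ration. Mech. Anal. \textbf{231}, 1745 (2019); J. Math. Pures Appl. \textbf{145}, 130 (2021).
\bibitem{poly} M. de Le\'on-Contreras and K.-M. Perfekt, \emph{The quasi-static plasmonic problem for polyhedra}, Math. Ann. \textbf{387} (2023).
\bibitem{Jung} Y. Jung, arXiv:2612.50615.
\bibitem{CHJ} M. Cassier, C. Hazard, and P. Joly, arXiv:1610.03021 and arXiv:2110.06579.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics III} (Academic, New York, 1979), Sec. XI.3 and its appendices; D. R. Yafaev, \emph{Mathematical Scattering Theory: General Theory} (AMS, Providence, 1992), Chap. 6.
\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory} (Springer, Berlin, 1998), Chap. 2.
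\bibitem{Zhou} Y. Zhou, arXiv:0911.4540.
\bibitem{beta} J. R. Dorronsoro, Proc. Amer. Math. Soc. \textbf{95}, 21 (1985); P. W. Jones, Invent. Math. \textbf{102}, 1 (1990). For a related summation for sets of finite perimeter, see J. Cheeger, B. Kleiner, and A. Naor, Acta Math. \textbf{207}, 291 (2011).
\bibitem{BL} D. Bakry and M. Ledoux, Invent. Math. \textbf{123}, 259 (1996). The isoperimetric inequality itself is due to Borell and to Sudakov and Tsirelson.
\bibitem{Eldan} E. Mossel and J. Neeman, Ann. Probab. \textbf{43}, 971 (2015); R. Eldan, Invent. Math. \textbf{201}, 561 (2015).
\bibitem{KPS} D. Khavinson, M. Putinar, and H. S. Shapiro, Arch. Ration. Mech. Anal. \textbf{185}, 143 (2007).
\bibitem{FJR} E. B. Fabes, M. Jodeit, and N. M. Rivi\`ere, Acta Math. \textbf{141}, 165 (1978).
\end{thebibliography}

\end{document}
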